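\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\def\rg{\mathscr R}
\def\rgi{\mathscr R_{\mathrm{irr}}}
\def\TAR{T_\lambda^{\mathrm{AR}}}

\title[A common model for the foliations around the Rauzy gasket]{A common model for the foliations around the Rauzy gasket, and their invariant measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I.\,Dynnikov, P.\,Hubert, and A.\,Skripchenko proved that four constructions of measured foliations on a surface of genus three give the same family. The constructions start from Arnoux--Rauzy interval exchanges, from foliations of the projective plane, from plane sections of a periodic polyhedron, and from systems of isometries. We give a simpler proof, in which each of the four surfaces is recognized as two copies of one annulus with six marked points. We also give a short elementary proof of their second theorem: an Arnoux--Rauzy interval exchange with totally irrational parameters in the Rauzy gasket has at most two ergodic measures, and almost surely only one.
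\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the theorems of M.\,Keane~\cite{K}, H.\,Masur~\cite{M}, and W.\,Veech~\cite{V82}, a typical irreducible interval exchange transformation (IET) is minimal and uniquely ergodic. These theorems say nothing about families in which the lengths obey integral linear relations. The best known such family has parameters in the simplex
$$\Delta=\{\lambda\in\mathbb R^3_{\geqslant0}:\lambda_1+\lambda_2+\lambda_3=1\},$$
and it has been discovered several times.

In 1981, P.\,Arnoux and J.-C.\,Yoccoz~\cite{AY} obtained a foliation in genus three by lifting a foliation of the projective plane. Varying the transverse measure in their construction gives a family~$\mathscr F_\lambda$. In 1991, P.\,Arnoux and G.\,Rauzy~\cite{AR} introduced exchanges~$\TAR$ of six arcs of a circle, whose suspensions we denote by~$\mathscr F_\lambda^{\mathrm{AR}}$. The parameters for which their renormalization never stops form the Rauzy gasket~$\rg$, see~\cite{AS}.

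The other two constructions come from S.\,Novikov's problem on plane sections of triply periodic surfaces~\cite{N}. R.\,De Leo and I.\,Dynnikov~\cite{DD} studied the foliations~$\mathscr F_\lambda^{\mathrm{PL}}$ cut by parallel planes on the skew polyhedron~$\{4,6\,|\,4\}$. I.\,Dynnikov~\cite{D} produced foliated surfaces from systems of isometries. This construction, now called the double suspension, applies in particular to a family~$(S_\lambda,\theta_\lambda)$ of systems of three isometries.

The following two theorems are due to I.\,Dynnikov, P.\,Hubert, and A.\,Skripchenko \cite[Theorems~1.1 and~1.2]{DHS}. Two measured foliations are called \emph{equivalent} if a homeomorphism of the surfaces takes leaves to leaves and multiplies the transverse measure by a constant.

\begin{theorem}\label{equivalence-th}
Let~$\lambda$ be an interior point of~$\Delta$. Then~$\mathscr F_\lambda^{\mathrm{AR}}$, $\mathscr F_\lambda$, $\mathscr F_\lambda^{\mathrm{PL}}$, and the foliation of the double suspension surface of~$(S_\lambda,\theta_\lambda)$ are equivalent to one another.
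\end{theorem}

Let~$\rgi$ be the set of points of~$\rg$ with rationally independent coordinates, and let~$\mu_\rg$ be the measure on it constructed by A.\,Avila, P.\,Hubert, and A.\,Skripchenko~\cite{AHS}.

\begin{theorem}\label{ergodic-th}
For every~$\lambda\in\rgi$, the map~$\TAR$ has at most two ergodic invariant probability measures. For $\mu_\rg$-almost every~$\lambda$, it has only one.
\end{theorem}

The purpose of this paper is to simplify the proofs of both theorems.

In~\cite{DHS}, Theorem~\ref{equivalence-th} is proved by three separate comparisons. Two of them trace six bands across a drawing of the surface, and the third redraws a quotient of the polyhedron. We use one model instead, an annulus with three marked points on each boundary circle, glued to a copy of itself. The annulus is determined by the positions of these points. So in each construction it suffices to point out the annulus and to compute the positions, and nothing has to be read from a picture.

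The proof of Theorem~\ref{ergodic-th} in~\cite{DHS} uses a seven-dimensional cocycle and the Hilbert metric for unique ergodicity. For the bound two, it uses either the Rips machine and the ends of leaves, or M.\,Boshernitzan's theorem~\cite{B}. P.\,Arnoux, J.\,Cassaigne, S.\,Ferenczi, and P.\,Hubert~\cite{ACFH} prove typical unique ergodicity through an auxiliary exchange of nine intervals. The bound two can also be deduced from the unique ergodicity of transitive exchanges of four intervals with flips, which A.\,Linero Bas and G.\,Soler L\'opez~\cite{LS} recently proved by analysing Rauzy graphs. We need none of these tools. We encode an invariant measure by a vector of~$\mathbb R^3$ and obtain both assertions from one inequality for a cross product.

Several ingredients are borrowed. The return map in our model is the square of a circle exchange with three flips. That such squares are Arnoux--Rauzy maps is known from the work on tiling billiards of P.\,Baird-Smith, D.\,Davis, E.\,Fromm, and S.\,Iyer~\cite{BDFI} (for the Arnoux--Yoccoz parameters) and of P.\,Hubert and O.\,Paris-Romaskevich~\cite{HPR}. See~\cite{PR} for the link between these billiards and Novikov's problem, and~\cite{Bow} for the symmetries of the Arnoux--Yoccoz surface. The two symmetries of the polyhedron that we use appear in~\cite{DHS}. So does the quadratic form of Lemma~\ref{form-lem}, which is applied there to integer vectors. The induction of Lemma~\ref{induction-lem} is that of~\cite{AR}, and describing invariant measures by finitely many numbers goes back to A.\,Katok~\cite{Ka} and W.\,Veech~\cite{V78}. Everything that we use from these sources is proved below.

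Section~\ref{gasket-sec} contains the facts about the Rauzy gasket needed for Theorem~\ref{ergodic-th}. The model is defined in Section~\ref{model-sec}. In Sections~\ref{AR-sec}--\ref{double-sec}, we recall the four constructions and identify each with the model; Theorem~\ref{equivalence-th} is the conjunction of Propositions~\ref{AR-prop}, \ref{RP2-prop}, \ref{PL-prop}, and~\ref{double-prop}. This part does not depend on Section~\ref{gasket-sec}. Theorem~\ref{ergodic-th} is proved in Section~\ref{ergodic-sec}.

\section{The Rauzy gasket}\label{gasket-sec}

For~$i=1,2,3$, let~$M_i$ be the identity $3\times3$ matrix with its $i$th row replaced by~$(1,1,1)$. Thus~$M_i^{-1}$ subtracts the other two coordinates from the $i$th one, and~$M_i^\top$ adds the $i$th coordinate to the other two.

\begin{definition}
A point~$\lambda\in\Delta$ belongs to \emph{the Rauzy gasket}~$\rg$ if there is an infinite word~$i_1i_2\ldots$, called \emph{a directing word}, such that all the vectors
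$$\lambda^{(k)}=P_k^{-1}\lambda,\qquad\text{where }P_k=M_{i_1}\cdots M_{i_k},\quad k\geqslant0,$$
are non-negative. We write~$\ell_k$ for the sum of the coordinates of~$\lambda^{(k)}$.
\end{definition}

For the rest of this section,~$\lambda\in\rgi$. Then every~$\lambda^{(k)}$ is strictly positive, and~$i_{k+1}$ is the index of its unique coordinate that exceeds~$\ell_k/2$. The map~$F(\lambda)=\lambda^{(1)}/\ell_1$ of~$\rgi$ shifts the directing word. By the definition of~$\mu_\rg$ (see~\cite{AHS} and~\cite[Section~2]{DHS}), the product~$\mu_\rg\times dt$ is an invariant probability measure of the suspension semiflow over~$F$ with the bounded roof function~$-\log\max_i\lambda_i$. We need no other property of~$\mu_\rg$.

\begin{lemma}\label{letters-lem}
Each letter occurs in the directing word infinitely often, and~$\ell_k\to0$.
\end{lemma}

\begin{proof}
If~$j\ne i_{k+1}$, then~$\lambda_j^{(k+1)}=\lambda_j^{(k)}\leqslant\ell_k-\ell_{k+1}$, and the right hand side tends to zero. If the letter~$j$ stopped occurring, $\lambda_j^{(k)}$ would eventually be a positive constant, which is therefore impossible. So each of the non-increasing sequences~$\lambda_j^{(k)}$ satisfies the inequality infinitely often, and hence tends to zero.
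\end{proof}

We denote the maximum norm on~$\mathbb R^3$ by~$\|\cdot\|$.

\begin{lemma}\label{form-lem}
Let~$n\in\mathbb R^3$, and let~$t_k$ be the coordinate of~$P_k^\top n$ with index~$i_{k+1}$. If the word~$i_{k+1}\ldots i_{k+m}$ contains all three letters, then
\begin{equation}\label{window-eq}
\|P_k^\top n\|\leqslant|t_k|+\ldots+|t_{k+m-1}|.
\end{equation}
If no vector~$P_k^\top n$ is strictly positive or strictly negative, then~$\sum_kt_k^2<\infty$.
\end{lemma}

\begin{proof}
Let~$i_{l+1}$ be the first occurrence of~$j$ in the word. Then the $j$th coordinate of~$P_k^\top n$ is~$t_l-(t_k+\ldots+t_{l-1})$, which gives~\eqref{window-eq}.

The quadratic form~$q(v)=(v_1+v_2-v_3)^2-4v_1v_2$ is symmetric in the three coordinates. Hence it is non-negative whenever two of them have a non-positive product. It also satisfies~$q(M_i^\top v)=q(v)-4v_i^2$. Therefore
$$0\leqslant q(P_k^\top n)=q(n)-4(t_0^2+\ldots+t_{k-1}^2).\qedhere$$
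\end{proof}

\begin{proposition}\label{gasket-prop}
\emph{(i)} If~$s\in\Delta$ and~$P_k^{-1}s\geqslant0$ for all~$k$, then~$s=\lambda$.

\emph{(ii)} If some finite word containing all three letters occurs in the directing word infinitely often, then~$\liminf_k\|P_k^\top n\|=0$ for every~$n\perp\lambda$.
\end{proposition}

\begin{proof}
We use the identity~$\langle P_k^\top n,P_k^{-1}s\rangle=\langle n,s\rangle$.

(i) If~$s\ne\lambda$, choose an integer vector~$n$ with~$\langle n,\lambda\rangle>0>\langle n,s\rangle$. Every~$P_k^\top n$ then has a positive and a negative coordinate. By Lemma~\ref{form-lem}, the integers~$t_k$ vanish for large~$k$. By Lemma~\ref{letters-lem} and~\eqref{window-eq}, so does~$P_k^\top n$, a contradiction.

(ii) The vector~$P_k^\top n$ is orthogonal to~$\lambda^{(k)}>0$, so~$t_k\to0$ by Lemma~\ref{form-lem}. Apply~\eqref{window-eq} to the occurrences of the given word.
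\end{proof}

\section{An annulus and its twisted double}\label{model-sec}

In Sections~\ref{model-sec}--\ref{double-sec}, $\lambda$ is any interior point of~$\Delta$. We write~$\mathbb S^1=\mathbb R/\mathbb Z$ and
$$a_i=(1-\lambda_i)/2,\qquad\text{so that}\qquad a_1+a_2+a_3=1.$$
The indices of~$\lambda_i$ and~$a_i$ are taken modulo~$3$.

\begin{definition}
Foliate~$Z=\mathbb S^1\times[0,1]$ by the segments~$\{x\}\times[0,1]$, with transverse measure~$|dx|$. Choose points~$m_1,m_2,m_3$ that cut~$\mathbb S^1$ into arcs of lengths~$a_1,a_2,a_3$. The points~$(m_i,1)$ and~$(m_i+1/2,0)$ are called \emph{corners}, and the six boundary arcs between them are called \emph{sides}, see Figure~\ref{annulus-fig}. Any foliated annulus with corners that is equivalent to~$Z$ is called \emph{a $\lambda$-annulus}.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=10cm,y=1.5cm]
\foreach \x in {1,...,39} \draw[gray!40] (\x/40,0)--(\x/40,1);
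\draw[thick] (0,0)--(1,0) (0,1)--(1,1);
\draw[dashed] (0,0)--(0,1) (1,0)--(1,1);
\foreach \x/\n in {0.25/1,0.65/2,0.9/3} \fill (\x,1) circle (2pt) node[above] {$m_{\n}$};
\foreach \x/\n in {0.75/1,0.15/2,0.4/3} \fill (\x,0) circle (2pt) node[below] {$m_{\n}+\frac12$};
\foreach \x/\n in {0.1/2,0.45/3,0.775/1} \node[below] at (\x,1) {$a_{\n}$};
\foreach \x/\n in {0.275/1,0.575/2,0.92/3} \node[above] at (\x,0) {$a_{\n}$};
\end{tikzpicture}
\caption{A $\lambda$-annulus; the dashed segments are identified}\label{annulus-fig}
\end{figure}

Any two choices of the set~$\{m_1,m_2,m_3\}$ differ by a rotation or a reflection, so the choice does not matter. An annulus foliated by arcs that join its two boundary circles is a product. To recognize a $\lambda$-annulus, it is therefore enough to locate its corners on the circle of leaves.

The involution~$\tau(x,t)=(x+1/2,1-t)$ of~$Z$ takes every side to another one, which we call \emph{opposite}.

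\begin{definition}
\emph{The twisted double}~$W_\lambda$ is obtained from two copies~$Z$, $Z'$ of a $\lambda$-annulus by gluing every side of~$Z$ to the same side of~$Z'$, using the measure preserving map that reverses this side.
\end{definition}

The upper corners of both copies become one point, and so do the lower ones. These two points are the singularities of the foliation of~$W_\lambda$. We direct the leaves upwards in~$Z$ and downwards in~$Z'$. The definition can be restated as the following criterion.

\begin{lemma}\label{recognition-lem}
Suppose that six transverse arcs cut a foliated surface into a $\lambda$-annulus~$Z$, whose sides are these arcs, and a second piece~$Z'$. Suppose also that a measure preserving equivalence~$\sigma:Z\to Z'$ maps each of the six arcs onto itself and reverses it. Then the foliated surface is equivalent to~$W_\lambda$.\qed
\end{lemma}

\section{Arnoux--Rauzy IETs}\label{AR-sec}

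\begin{definition}\label{AR-def}
Let a circle be divided into half-open arcs~$I_1,I_2,I_3$. Let~$U$ exchange the two halves of each arc by translations, and let~$\Phi$ be the rotation of the circle by half a turn. \emph{The Arnoux--Rauzy map} of this partition is~$\Phi\circ U$. For the partition of~$\mathbb S^1$ into~$[0,\lambda_1)$, $[\lambda_1,\lambda_1+\lambda_2)$, $[\lambda_1+\lambda_2,1)$, it is denoted by~$\TAR$.
\end{definition}

If~$m_i$ is the midpoint of~$I_i$, then
\begin{equation}\label{AR-eq}
\TAR(m_i\pm u)=m_i\pm(u+a_i)\qquad\text{for }0<u<\lambda_i/2.
\end{equation}
The foliation~$\mathscr F_\lambda^{\mathrm{AR}}$ is the vertical foliation of the mapping torus of~$\TAR$, that is, of the cylinder~$\mathbb S^1\times[0,1]$ in which~$(x,1)$ is glued to~$(\TAR(x),0)$.

\begin{proposition}\label{AR-prop}
The foliation~$\mathscr F_\lambda^{\mathrm{AR}}$ is equivalent to that of~$W_\lambda$.
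\end{proposition}

\begin{proof}
We have~$m_{i+1}-m_i=(\lambda_i+\lambda_{i+1})/2=a_{i+2}$, so the midpoints~$m_i$ can serve as the upper corners of~$Z$. Let~$\gamma$ be the middle circle of~$Z$. A leaf that leaves~$\gamma$ at~$x$ enters~$Z'$ at~$R(x)$ and comes back to~$\gamma$ at~$R'(R(x))$. Here~$R$ reverses each upper side and~$R'$ reverses each lower side.

Let~$x=m_i+u$ with~$0<u<\lambda_i/2$. Then~$R(x)=m_{i+1}-u$. The lower side that ends at~$m_i+1/2$ has length~$a_{i+1}>\lambda_i/2$ and begins at
$$m_{i-1}+1/2=m_{i+1}-\lambda_i/2.$$
So~$R(x)$ lies on this side, at distance~$\lambda_i/2-u$ from its beginning, and
$$R'(R(x))=m_i+1/2-(\lambda_i/2-u)=x+a_i.$$
The mirror image of this computation gives~$R'(R(m_i-u))=m_i-u-a_i$. By~\eqref{AR-eq}, the return map to~$\gamma$ is~$\TAR$.

Thus~$W_\lambda$ is the union of six bands of leaves, each running from a half~$J$ of some~$I_i$ to~$\TAR(J)$. Each lateral edge of a band contains exactly one singular point, an upper corner for~$u=0$ and a lower corner for~$u=\lambda_i/2$. Two bands with adjacent initial intervals are glued along their edges up to the singular point. Two bands with adjacent terminal intervals are glued from the singular point on. The mapping torus, cut along its middle circle, is assembled from six bands by the same rule. Identifying corresponding bands so that the singular points match, we get the equivalence.
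\end{proof}

\section{\texorpdfstring{Foliations on~$\mathbb RP^2$}{Foliations on the projective plane}}\label{RP2-sec}

Consider the following foliation of a disc~$D$, transverse to~$\partial D=\mathbb S^1$. It has a $3$-prong singularity, whose separatrices cut~$D$ into three sectors based on arcs of lengths~$a_1,a_2,a_3$. Each sector contains a $1$-prong singularity, whose separatrix ends at the midpoint of the base. The other leaves of the sector join pairs of points symmetric about this midpoint. Identifying~$x$ with~$x+1/2$ on~$\partial D$ gives a foliation of~$\mathbb RP^2$.

The foliation~$\mathscr F_\lambda$ is its lift to the smallest branched cover on which both the surface and the foliation are orientable. This cover has four sheets. One passes first to the sphere, and then to the double cover of the sphere that orients the leaves.

\begin{proposition}\label{RP2-prop}
The foliation~$\mathscr F_\lambda$ is equivalent to that of~$W_\lambda$.
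\end{proposition}

\begin{proof}
In each sector, cut~$D$ along a transverse arc from the $3$-prong singularity to the $1$-prong one. This cuts every leaf of the sector in two, and~$D$ becomes an annulus foliated by arcs running from~$\partial D$ to the cut. The new boundary circle consists of three arcs of lengths~$a_1,a_2,a_3$, and~$D$ is recovered by folding each of them in half.

The sphere consists of two copies of~$D$ glued by~$x\mapsto x+1/2$. Hence it is a $\lambda$-annulus with each side folded in half. This is exactly the quotient of~$W_\lambda$ by the involution that exchanges~$Z$ and~$Z'$. The involution reverses the direction of the leaves, so~$W_\lambda$ is the double cover of the sphere that orients them.
\end{proof}

\section{Plane sections of the skew polyhedron}\label{PL-sec}

The polyhedron~$\{4,6\,|\,4\}$ is the union of the squares
$$\{i\}\times[j,j+1]\times[k,k+1],\qquad i,j,k\in\mathbb Z,\quad j+k\text{ odd},$$
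and of their images under permutations of the coordinates. Its quotient by~$2\mathbb Z^3$ is a closed surface~$\Sigma^{\mathrm{PL}}$ made of twelve squares. The foliation~$\mathscr F_\lambda^{\mathrm{PL}}$ is defined on it by the form~$dh$, where
$$h(x)=(1-\lambda_1)x_1+(1-\lambda_2)x_2+(1-\lambda_3)x_3.$$

\begin{proposition}\label{PL-prop}
The foliation~$\mathscr F_\lambda^{\mathrm{PL}}$ is equivalent to that of~$W_\lambda$.
\end{proposition}

\begin{proof}
Put~$e=(1,1,1)$. Consider the strip formed by the faces
$$K_1=[0,1]\times\{0\}\times[-1,0],\quad K_2=\{1\}\times[0,1]\times[-1,0],\quad K_3=[1,2]\times[0,1]\times\{0\}$$
and their translates~$K_{r+3}=K_r+e$, $r\in\mathbb Z$. The edges shared by consecutive faces form the $e$-periodic broken line
$$\alpha:\quad\ldots,\ (0,0,-1),\ (1,0,-1),\ (1,0,0),\ (1,1,0),\ \ldots$$
The remaining edges of the odd-numbered faces form the $2e$-periodic broken line
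$$\beta:\quad\ldots,\ (0,0,0),\ (2,0,0),\ (2,2,0),\ (2,2,2),\ \ldots,$$
and those of the even-numbered faces form~$\beta+e$.

The function~$h$ increases strictly along these three lines, and each face lies between~$\alpha$ and one of the other two. So every level set of~$h$ in the strip is an arc from~$\beta$ to~$\beta+e$. At the listed vertices of~$\beta$, the function~$h/4$ takes the values~$0$, $a_1$, $a_1+a_2$, $1$, and~$h(e)/4=1/2$. Hence the quotient of the strip by~$2e$ is a $\lambda$-annulus~$Z$, with corners at the vertices of~$\beta$ and~$\beta+e$.

Let~$\sigma(x)=-x$. The four squares of~$\Sigma^{\mathrm{PL}}$ orthogonal to a given axis are labelled by the pairs~$(i,j)$ modulo~$2$. The translation by~$e$ adds~$(1,1)$ to the label, and~$\sigma$ adds~$(0,1)$. Since~$K_1,K_2,K_3$ are orthogonal to different axes, the six squares of~$Z$ and the six squares of~$\sigma(Z)$ are all the squares of~$\Sigma^{\mathrm{PL}}$.

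Every side of~$Z$ is a segment~$\{w+tv:0\leqslant t\leqslant2\}$, where~$w\in\mathbb Z^3$ and~$v$ is a coordinate vector. We have~$-(w+tv)\equiv w+(2-t)v$ modulo~$2\mathbb Z^3$, so~$\sigma$ reverses this side. Lemma~\ref{recognition-lem} applies.
\end{proof}

\section{Double suspension surface}\label{double-sec}

The system of isometries~$S_\lambda$ consists of the translations~$[0,\lambda_i]\to[1-\lambda_i,1]$, $i=1,2,3$. Its enhancement~$\theta_\lambda$ is the cyclic order
$$[0,\lambda_1],\ [0,\lambda_2],\ [0,\lambda_3],\ [1-\lambda_1,1],\ [1-\lambda_2,1],\ [1-\lambda_3,1].$$
The double suspension surface~\cite[Section~8]{DHS} is built as follows. Foliate~$[0,1]\times\mathbb S^1$ by the circles~$\{x\}\times\mathbb S^1$, with transverse measure~$|dx|$. Collapse each boundary circle to a point to get a sphere. Slit the sphere along the segments
$$A_i=[0,\lambda_i]\times\{\theta_i\},\qquad B_i=[1-\lambda_i,1]\times\{\theta_i+1/2\},\qquad\text{where }\theta_i=i/6,\quad i=1,2,3.$$
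Finally, glue each bank of~$A_i$ to the opposite bank of~$B_i$ by~$x\mapsto x+1-\lambda_i$. (In~\cite{DHS}, a slit is made by removing a thin rectangle and collapsing its ends.)

\begin{proposition}\label{double-prop}
The foliation of the double suspension surface of~$(S_\lambda,\theta_\lambda)$ is equivalent to that of~$W_\lambda$.
\end{proposition}

\begin{proof}
Since~$\lambda_i<1-\lambda_j$ for~$i\ne j$,
\begin{equation}\label{slits-eq}
\text{no leaf of the sphere meets both~$A_i$ and~$B_j$ if~$i\ne j$.}
\end{equation}
Move the slits by putting~$\theta_i=it$ and increasing~$t$ from~$1/6$ to~$1/3$. The slits~$A_i$ stay on distinct meridians, so do the~$B_i$, and~$A_i$ stays opposite to~$B_i$. By~\eqref{slits-eq}, the slits never collide. The motion therefore extends to an isotopy of the sphere that preserves every leaf, and we may assume~$\theta_i=i/3$.

The meridians through the slits now cut the sphere into six lunes. For~$i$ modulo~$3$, let~$L_i$ be the lune~$\theta_i-1/6\leqslant\theta\leqslant\theta_i$, with vertices~$p_i$ at~$x=0$ and~$q_i$ at~$x=1$. One of its edges contains a bank of~$A_i$, and the other contains a bank of~$B_{i+1}$. The latter bank is glued to~$L_{i+1}$. So~$L_1,L_2,L_3$ form an annulus~$Z$, with the points~$p_i$ on one boundary circle and the points~$q_i$ on the other.

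By~\eqref{slits-eq}, every leaf of~$Z$ crosses at most one slit and joins the two boundary circles. After adding constants, the coordinates~$x$ on the three lunes fit together into a function~$h$, defined modulo~$\sum_i(1-\lambda_i)=2$, with
$$h(p_i)-h(p_{i-1})=1-\lambda_i=2a_i,\qquad h(q_i)-h(p_i)=1.$$
Hence~$Z$ is a $\lambda$-annulus. Its opposite sides~$p_{i-1}p_i$ and~$q_{i-1}q_i$ are the uncut parts of the meridians through~$B_i$ and~$A_i$, respectively.

The antipodal map~$\iota(x,\theta)=(1-x,\theta+1/2)$ exchanges~$A_i$ and~$B_i$ and respects the gluing. It takes~$Z$ to the union~$Z'$ of the other three lunes. It exchanges opposite sides and reverses the direction of~$x$ on them, whereas the involution~$\tau$ of~$Z$ exchanges them and preserves this direction. So~$\sigma=\iota\circ\tau$ reverses every side, and Lemma~\ref{recognition-lem} applies. The poles cause no further identifications, since the corners on each boundary circle already form one point of~$W_\lambda$.
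\end{proof}

This completes the proof of Theorem~\ref{equivalence-th}.

\section{\texorpdfstring{Invariant measures of~$\TAR$}{Invariant measures of Arnoux-Rauzy IETs}}\label{ergodic-sec}

A half-open arc becomes a circle when its ends are identified. We call this \emph{closing up} the arc.

\begin{lemma}\label{induction-lem}
Let~$T=\Phi U$ be the Arnoux--Rauzy map of a partition~$I_1,I_2,I_3$ in which~$I_i$ is longer than half of the circle. Put~$I_j'=I_i\cap T^{-1}(I_j)$. Then~$I_j'=T^{-1}(I_j)$ for~$j\ne i$. The first return map~$T'$ of~$T$ to~$I_i$ equals~$T$ on~$I_i'$ and~$T^2$ on the other two sets~$I_j'$. After~$I_i$ is closed up, $T'$ is the Arnoux--Rauzy map of the partition~$I_1',I_2',I_3'$.
\end{lemma}

\begin{proof}
On the closed up arc~$I_i$, the map~$U$ is the half-turn, which we denote by~$\Phi'$. For~$j\ne i$, the arc~$\Phi(I_j)$ lies in~$I_i$. Hence so do~$T(I_j)=\Phi(I_j)$ and~$T^{-1}(I_j)=U\Phi(I_j)$, which proves the first two claims.

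The set~$I_i\cap\Phi(I_i)$ consists of two end pieces of~$I_i$, which~$\Phi$ exchanges. After closing up, they are the two halves of one arc. Let~$V$ exchange the halves of each of the three arcs~$I_i\cap\Phi(I_j)$, $j=1,2,3$. Then~$V=\Phi$ on the arc with~$j=i$, and~$V=\Phi U\Phi$ on the other two. Therefore
$$T'=V\Phi'=\Phi'\circ(\Phi'V\Phi').$$
The map~$\Phi'V\Phi'$ exchanges the halves of the arcs~$\Phi'(I_i\cap\Phi(I_j))=I_j'$, as required.
\end{proof}

From now on,~$\lambda\in\rgi$ and~$T=\TAR$. In Lemma~\ref{induction-lem}, the restriction of an invariant measure to~$I_i$ is $T'$-invariant, and its vector of masses of the three arcs is multiplied by~$M_i^{-1}$. In particular, this holds for the lengths. So the lemma can be iterated along the directing word. We get nested sets~$\mathbb S^1=C_0\supset C_1\supset\ldots$, each closed up into a circle and each meeting every orbit of~$T$. The first return map~$T_k$ to~$C_k$ is the Arnoux--Rauzy map of arcs~$I_j^{(k)}$ of lengths~$\lambda_j^{(k)}$.

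Let~$\mu$ be a $T$-invariant Borel probability measure, and let~$s_j=\mu(I_j)$. The masses of the arcs~$I_j^{(k)}$ form the vector~$P_k^{-1}s$, which is therefore non-negative. By Proposition~\ref{gasket-prop}(i), $s=\lambda$, and thus
\begin{equation}\label{mass-eq}
\mu\bigl(I_j^{(k)}\bigr)=\lambda_j^{(k)}\qquad\text{for all~$j$ and~$k$.}
\end{equation}

\begin{lemma}\label{vector-lem}
There is an injective affine map~$\mu\mapsto c(\mu)$ from the set of $T$-invariant probability measures to the plane~$\lambda^\perp$, vanishing at the Lebesgue measure, such that
\begin{equation}\label{decay-eq}
\|P_k^\top c(\mu)\|\leqslant\ell_k\qquad\text{for all~$k$.}
\end{equation}
\end{lemma}

\begin{proof}
Let~$\eta$ be~$\mu$ minus the Lebesgue measure, and let~$g(x)=\eta([0,x))$. Since~$\eta(\mathbb S^1)=0$, the function~$g$ is a \emph{primitive} of~$\eta$ on the circle: $g(y)-g(x)=\eta([x,y))$ for every positively oriented arc~$[x,y)$. A primitive on a circle remains a primitive on any closed up arc of $\eta$-measure zero, because the discarded complement also has measure zero. In view of~\eqref{mass-eq}, this has two consequences.

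First, $g$ is a primitive of~$\eta$ on every~$C_k$. Both~$\mu$ and the Lebesgue measure give mass~$\ell_k$ to~$C_k$, so
\begin{equation}\label{osc-eq}
|g(y)-g(x)|\leqslant\ell_k\qquad\text{for }x,y\in C_k.
\end{equation}

Second, $g$ is a primitive on the closed up arcs~$I_j$ and~$T(I_j)=\Phi(I_j)$. The map~$T$ is an orientation preserving isometry between these two circles, and it preserves~$\eta$. Hence~$g\circ T-g$ is a constant~$c_j$ on~$I_j$. We put~$c(\mu)=c=(c_1,c_2,c_3)$. This vector is affine in~$\mu$, vanishes when~$\eta=0$, and satisfies~$\langle c,\lambda\rangle=\int(g\circ T-g)\,dx=0$.

In Lemma~\ref{induction-lem}, the difference~$g\circ T'-g$ equals~$c_i$ on~$I_i'$ and~$c_i+c_j$ on~$I_j'$ for~$j\ne i$. These are the coordinates of~$M_i^\top c$. By induction, the values of~$g\circ T_k-g$ on the arcs~$I_j^{(k)}$ are the coordinates of~$P_k^\top c$. Now~\eqref{decay-eq} follows from~\eqref{osc-eq}.

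If~$c(\mu)=c(\widetilde\mu)$, then the difference~$g-\widetilde g$ of the corresponding functions is $T$-invariant. It therefore takes all its values on~$C_k$, and by~\eqref{osc-eq} they differ by at most~$2\ell_k$. Since~$\ell_k\to0$, the difference is constant, and~$\mu=\widetilde\mu$.
\end{proof}

\begin{proposition}\label{ergodic-prop}
Let~$\lambda\in\rgi$.

\emph{(i)} The map~$\TAR$ has at most two ergodic invariant probability measures.

\emph{(ii)} If some finite word containing all three letters occurs in the directing word infinitely often, then~$\TAR$ is uniquely ergodic.
\end{proposition}

\begin{proof}
Suppose that~$T$ is not uniquely ergodic, so that~$c=c(\mu)\ne0$ for some~$\mu$. Let~$n\in\lambda^\perp$ be any vector not parallel to~$c$. Then~$c\times n=\kappa\lambda$ with~$\kappa\ne0$. Since~$\det P_k=1$,
$$P_k^\top c\times P_k^\top n=P_k^{-1}(c\times n)=\kappa\lambda^{(k)}.$$
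The norm of the right hand side is at least~$|\kappa|\ell_k/3$. By~\eqref{decay-eq}, that of the left hand side is at most~$2\ell_k\|P_k^\top n\|$. Hence
\begin{equation}\label{lower-eq}
\|P_k^\top n\|\geqslant|\kappa|/6\qquad\text{for all~$k$.}
\end{equation}

(i) By~\eqref{decay-eq} and~\eqref{lower-eq}, $n$ is not of the form~$c(\widetilde\mu)$. So the convex set of invariant probability measures embeds affinely in the line~$\mathbb Rc$, and it has at most two extreme points.

(ii) Under this hypothesis, \eqref{lower-eq} contradicts Proposition~\ref{gasket-prop}(ii).
\end{proof}

\begin{corollary}\label{ae-cor}
The map~$\TAR$ is uniquely ergodic for $\mu_\rg$-almost every~$\lambda$. The same holds for every finite $F$-invariant measure on~$\rgi$ in place of~$\mu_\rg$.
\end{corollary}

\begin{proof}
Apply Poincar\'e's recurrence theorem to the suspension semiflow in the first case, and to~$F$ in the second. For almost every~$\lambda$, each prefix of the directing word occurs in that word infinitely often. By Lemma~\ref{letters-lem}, some prefix contains all three letters, so Proposition~\ref{ergodic-prop}(ii) applies.
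\end{proof}

Proposition~\ref{ergodic-prop}(i) and Corollary~\ref{ae-cor} together give Theorem~\ref{ergodic-th}.

\begin{remark}
The hypothesis of Proposition~\ref{ergodic-prop}(ii) covers the recurrent directing words treated in~\cite[Section~3]{DHS}. Some hypothesis is needed, since two ergodic measures do occur~\cite{DS,DHS,ACFH}.
\end{remark}

\end{document}
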